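\documentclass[12pt]{article}
\usepackage{amssymb}

\def\al{\alpha}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\de{\delta}
\def\ka{\kappa}
\def\om{\omega}
\def\si{\sigma}
\def\aaa{{\mathcal A}}
\def\bb{{\mathcal B}}
\def\ii{{\mathcal I}}
\def\nn{{\mathcal N}}
\def\sss{{\mathcal S}}
\def\uu{{\mathcal U}}
\def\poset{{\mathbb P}}
\def\qposet{{\mathbb Q}}
\def\tail{{\mathbb T}}
\def\cl{{\rm cl}}
\def\dom{{\rm dom}}
\def\inv{{\rm inv}}
\def\od{{\rm OD}}
\def\emp{\emptyset}
\def\res{\upharpoonright}
\def\sm{\setminus}
\def\st{\;:\;}
\def\su{\subseteq}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{define}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\large Dedekind Finite Sets When All Sets of Reals Are Borel}
\end{center}
\begin{center}
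Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center} Abstract \end{center}
\begin{quote}
We show that every countable transitive model of ZF has an extension,
with the same cardinals and cofinalities, in which its Dedekind finite
sets of reals stay Dedekind finite and every set of reals is Borel.
In the extension all Dedekind finite sets of reals are both $F_{\si\de}$
and $G_{\de\de}$, and all sets of reals are both $F_{\si\de\si}$ and
$G_{\de\de\si}$. These bounds cannot be lowered. We also answer two
questions of Miller. It is consistent with ZF that there is an infinite
$F_{\si\de}$ set which is $\Delta_5$. It is consistent with ZF and the
Boolean prime ideal theorem that there is an uncountable $F_{\si\de}$
set all of whose subsets are countable or co-countable.
\end{quote}

{\small \tableofcontents}

\section{Introduction}

Our base theory is ZF. A real is an element of $2^\om$, and a set of
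reals is Borel iff it lies in the smallest $\si$-algebra containing the
open sets. Without countable choice such a set need not have a code.
One instance of the countable union theorem does survive, and we use it
often: a countable union of finite sets of reals is countable, because
the reals are linearly ordered.

\begin{define}
\begin{enumerate}
\item For $s\in 2^{<\om}$ let $[s]$ be the set of reals extending $s$.
\item $F$ and $G$ denote the classes of closed and open sets. Each
subscript $\si$ or $\de$ means one application of countable union or
countable intersection. Apart from $F$ and $G$, the classes obtained in
finitely many steps are $F_{\si w}$ and $G_{\de w}$, where $w$ is a
possibly empty word in $\si$ and $\de$.
\item $D$ is Dedekind finite iff it has no countably infinite subset.
\item $D$ is $\Delta_5$ iff it cannot be mapped onto $D\cup\{*\}$, where
$*\notin D$.
\item $D\su 2^\om$ is density-Dedekind iff it is dense and each of its
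subsets differs by a finite set from $D\cap U$ for some open $U$.
\item $D\su 2^\om$ is quasi-amorphous iff it is uncountable and for each
$X\su D$ one of $X$ and $D\sm X$ is countable.
\end{enumerate}
\end{define}

Miller \cite[Theorem 1.2]{ded} proved in ZF that a $G_{\de\si}$ set is
either countable or has a perfect subset. In the other direction, he
proved \cite[Theorem 1.4]{ded} that a given Dedekind finite set of reals
can be made $F_{\si\de}$ in a symmetric extension in which it is still
Dedekind finite. Our main theorem makes all sets of reals Borel at once,
the new ones included.

\begin{theorem}\label{thmall}
Let $M$ be a countable transitive model of ZF. There is a transitive
model $\nn$ of ZF, lying between $M$ and a generic extension of $M$,
such that:
\begin{enumerate}
\item $M$ and $\nn$ have the same well-ordered cardinals and the same
cofinalities.
\item Every Dedekind finite set of reals of $M$ is Dedekind finite in
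$\nn$.
\item In $\nn$, a set of reals which is Dedekind finite, or
well-orderable, or a member of $M$, is both $F_{\si\de}$ and
$G_{\de\de}$.
\item In $\nn$, every set of reals is a countable union of sets which
are both $F_{\si\de}$ and $G_{\de\de}$.
\end{enumerate}
\end{theorem}

Thus in $\nn$ every set of reals is ${\bf\Delta}^0_4$. This is the least
possible level, since ZF proves $F_{\si\de}\neq G_{\de\si}$
(Miller \cite{longbor}). The earlier models we know of in which all sets
of reals are Borel come from collapsing a singular cardinal, and $\om_1$
is singular in them. These are the Feferman-L\'evy model (see Jech
\cite{jech}) and the models of Truss \cite{trussperf} and Miller
\cite{longbor}. By Theorem \ref{thmall} it is consistent that all sets of
reals are Borel and $\om_1$ is regular.

The property $\Delta_5$ is a strengthening of Dedekind finiteness.
Truss \cite{trussded} showed that the set of generic reals in the basic
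Cohen model has it. Miller \cite{ded} asked whether an infinite Borel
set can have it. The answer is yes.

\begin{theorem}\label{thmfive}
Let $M$ be the basic Cohen model, let $D$ be its set of generic reals,
and let $\nn$ be the model constructed for Theorem \ref{thmall}. Then in
$\nn$ the infinite set $D$ is $\Delta_5$, $F_{\si\de}$, and $G_{\de\de}$.
\end{theorem}

The next result shows that these two theorems are sharp.

\begin{theorem}\label{thmsharp}
(ZF) Let $D\su 2^\om$ be infinite and Dedekind finite, and let $w$ be a
word in $\si$ and $\de$.
\begin{enumerate}
\item If $\de$ does not occur in $w$, then $D$ is neither $F_{\si w}$ nor
$G_{\de w}$.
\item If $\si$ does not occur in $w$, then $2^\om\sm D$ is neither
$F_{\si w}$ nor $G_{\de w}$.
\end{enumerate}
Moreover, no Borel set is density-Dedekind.
\end{theorem}

In the model of Theorem \ref{thmfive} these are the only restrictions on
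the classes $F_{\si w}$ and $G_{\de w}$. If $\de$ occurs in $w$, each of
them contains all Dedekind finite sets of reals. If both letters occur,
each contains one of $F_{\si\de\si}$, $G_{\de\de\si}$, $G_{\de\si\de}$,
$F_{\si\si\de}$, and so by Theorem \ref{thmall}(4) and complementation it
contains all sets of reals. Miller introduced the density-Dedekind
property, which implies $\Delta_5$, and observed that his forcing
destroys it. The last clause of Theorem \ref{thmsharp} shows that this
cannot be avoided.

The other question in \cite{ded} is whether a Borel set can be
quasi-amorphous. Again the answer is yes.

\begin{theorem}\label{thmquasi}
Let $M$ be a countable transitive model of ZFC. Some generic extension
of $M$ has an inner model of ZF and the Boolean prime ideal theorem in
which there is a quasi-amorphous set $D\su 2^\om$. The set $D$ is both
$F_{\si\de}$ and $F_{\si\si}$.
\end{theorem}

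Such a set has no perfect subset, so by Miller's theorem it cannot be
$G_{\de\si}$. Quasi-amorphous sets were studied in permutation models by
Creed and Truss \cite{creed}. A quasi-amorphous set of reals has exactly
one condensation point. For models with sets having this weaker property
see Bilinsky \cite{bil}.

The proof of Theorem \ref{thmall} uses Solovay's almost-disjoint forcing
\cite{ms}. From \cite{ded} we take the idea of keeping a sequence of
generic $G_\de$ sets while forgetting the sequence of their codes, and
the remark that bounded antichains suffice to preserve Dedekind
finiteness. For general accounts of iterated symmetric extensions see
Karagila \cite{kar} and Holy and Schilhan \cite{hs}. In the proof of
Theorem \ref{thmquasi}, the device of repeatedly adding unordered sets of
generic enumerations is due to Pincus \cite{pincus,pincusbpi}. Lemma
\ref{select} is an analogue of the theorem of Halpern and L\'evy
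\cite{hl} that the prime ideal theorem holds in the basic Cohen model.
Pincus \cite{pincusbpi} and Ransom \cite{ransom} have other extensions of
that theorem. We prove our version directly.

\begin{remark}
Theorem \ref{thmfive} uses a special property of Cohen's set. Whether
an arbitrary $\Delta_5$ set of reals can be made Borel while remaining
$\Delta_5$ is not settled here.
\end{remark}

\section{Proof of Theorem \ref{thmall}}

Our first lemma is about iterations in general and will be used again in
Section \ref{secquasi}. Fix a countable transitive model $M$ of ZF.
Formulas interpreted in extensions of $M$ may contain a predicate for
$M$.

Suppose we are given a formula which defines a poset $\qposet(i)$ from a
finite sequence $i$, and an absolute operation $\inv$ on filters. Let
$\poset\in M$ be the finite support iteration of length $\om$ whose
stages are as follows. We have $M_0=M$, and for each $n$:
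\begin{itemize}
\item $\qposet_n$ is $\qposet((I_k:k<n))$ as computed in $M_n$,
\item $g_n$ is $\qposet_n$-generic over $M_n$ and $M_{n+1}=M_n[g_n]$,
\item $I_n=\inv(g_n)\in M_{n+1}$.
\end{itemize}
Fix a $\poset$-generic $G$ over $M$ and put $I=(I_n:n<\om)$.

Let $\tail_n$ be the iteration defined in the same way inside $M_n$,
starting from $I\res n$. We use the usual factorization (see Baumgartner
\cite{baum}): a sequence of filters is generic for $\poset$ iff its first
$n$ terms are generic for the first $n$ steps and the remaining terms are
$\tail_n$-generic over the resulting model. No choice is involved.
Conditions are finite sequences of names, each iterand has the canonical
name supplied by its definition, and names are translated from one
iteration to the other by recursion.

\begin{define}
A variant of $g_n$ is a $\qposet_n$-generic filter $g$ over $M_n$ with
$M_n[g]=M_{n+1}$ and $\inv(g)=I_n$. The iteration is homogeneous iff for
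each $n$ every condition of $\qposet_n$ belongs to a variant of $g_n$.
\end{define}

\begin{lemma}\label{reflect}
Suppose the iteration is homogeneous. For each formula $\varphi$ there
is a formula $\varphi^*$ such that for all $n$ and $a\in M_n$
$$M[G]\models\varphi(a,I)\;\;\mbox{ iff }\;\;
M_n\models\varphi^*(a,I\res n).$$
Hence a subset of $M_n$ which is definable in $M[G]$ from $I$ and a
member of $M_n$ belongs to $M_n$.
\end{lemma}
\proof
Let $\varphi^*$ say that some condition in $\tail_n$ forces
$\varphi(\check a,\dot I)$. The implication from left to right is the
truth lemma.

Conversely, suppose $t=(t_n,\ldots,t_{m-1})$ forces
$\varphi(\check a,\dot I)$. Replacing $g_k$ by a variant changes neither
$M_{k+1}$ nor $I\res(k+1)$, so it does not change $\tail_{k+1}$. By the
factorization, the new sequence is again generic. It gives the same
models $M_j$, the same $M[G]$, and the same $I$. Make such a replacement
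for $k=n,\ldots,m-1$ in turn, each time choosing a variant which contains
the value of $t_k$ under the filters already chosen. The resulting
$\tail_n$-generic filter contains $t$, so $\varphi(a,I)$ holds in $M[G]$.

The last assertion follows by separation in $M_n$.
\qed

Now we specify the iteration. Let $R_n=2^\om\cap M_n$ and let $\aaa_n$ be
the family of all subsets of $R_n$ in $M_n$. The poset $\qposet_n$
performs almost-disjoint coding for all members of $\aaa_n$ side by side.

\begin{define}
A condition in $\qposet_n$ is a quadruple $q=(a,k,p,F)$ where
$a\su\aaa_n$ is finite, $k<\om$, $p:a\times 2^{\leq k}\to 2$, and $F$ is
a finite set of pairs $(A,x)$ with $x\in A\in a$. We call $k$ the height
of $q$. Put $(a',k',p',F')\leq(a,k,p,F)$ iff $a\su a'$, $k\leq k'$,
$p\su p'$, $F\su F'$, and
$$p'(A,x\res j)=0\;\mbox{ whenever }(A,x)\in F\mbox{ and }k<j\leq k'.$$
\end{define}

The filter $g_n$ gives a function $u_n:\aaa_n\times 2^{<\om}\to 2$, the
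union of its $p$-parts. Say that $(a,k,p,F)$ holds of $u$ iff $p\su u$
and $u(A,x\res j)=0$ for all $(A,x)\in F$ and $j>k$. Every member of
$g_n$ holds of $u_n$, and two conditions which hold of the same function
are compatible. So $g_n$ consists of exactly the conditions which hold of
$u_n$, and we identify the two.

By density the functions $u_n(A,\cdot)$ are pairwise distinct, and for
$A\in\aaa_n$ and $x\in R_n$
\begin{equation}\label{code}
x\notin A\;\;\mbox{ iff }\;\;u_n(A,x\res j)=1
\mbox{ for infinitely many }j.
\end{equation}
Indeed, if $x\in A$ we can put $(A,x)$ into $F$. If $x\notin A$, then for
large $j$ the string $x\res j$ is not an initial segment of any $y$ with
$(A,y)\in F$, so we are free to give it the value $1$.

Let $\Ga_k$ be the group of all permutations of the finite set of
functions from $2^{\leq k}$ to $2$. An element $\ga\in\Ga_k$ acts on $u$
by applying $\ga$ to $u(A,\cdot)\res 2^{\leq k}$ for every $A$
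simultaneously, leaving the other values alone. With the natural
inclusions, $\Ga=\bigcup_k\Ga_k$ is a countable group. We define
$$I_n=\inv(u_n)=\{\ga u_n\st\ga\in\Ga\}.$$

\begin{lemma}\label{homog}
Each member of $I_n$ is a variant of $u_n$, and each condition of
$\qposet_n$ holds of some member of $I_n$. So the iteration is
homogeneous.
\end{lemma}
\proof
Acting in the same way on $p$-parts, $\ga\in\Ga_k$ is an automorphism of
the dense set of conditions of height at least $k$. So $\ga u_n$ is
generic. It gives the same extension and has the same orbit as $u_n$.

Given $q=(a,k,p,F)$, take $\ell\geq k$ so large that
\begin{enumerate}
\item the functions $u_n(A,\cdot)\res 2^{\leq\ell}$ for $A\in a$ are
distinct,
\item $u_n(A,x\res j)=0$ for all $(A,x)\in F$ and $j>\ell$, and
\item there is $(a,\ell,p',F)\leq q$ such that the functions
$p'(A,\cdot)$ for $A\in a$ are distinct.
\end{enumerate}
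Some $\ga\in\Ga_\ell$ takes $u_n(A,\cdot)\res 2^{\leq\ell}$ to
$p'(A,\cdot)$ for each $A\in a$. Then $q$ holds of $\ga u_n$.
\qed

\begin{define}
$\nn$ is the class of sets which are hereditarily definable in $M[G]$
from $I$ and finitely many members of $M\cup\bigcup_n I_n$.
\end{define}

The class of parameters is itself definable from $I$, so the standard
argument for HOD (Jech \cite[Chapter 13]{jechset}) shows that $\nn$ is a
transitive model of ZF. By Grigorieff \cite{grig} a model of this form is
a symmetric extension of $M$, although we will not need this.

Every member of $M_n$ is definable from $u_0,\ldots,u_{n-1}$ and a member
of $M$. So $M_n\su\nn$ for all $n$, and $I\in\nn$. Conversely, every
member of $\nn$ is definable from $I$ and a member of some $M_n$. Lemma
\ref{reflect} therefore gives:
\begin{equation}\label{bounded}
\mbox{if $X\in\nn$ and $X\su M_k$, then $X\in M_n$ for all large $n$.}
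\end{equation}
In particular $2^\om\cap\nn=\bigcup_n R_n$. The sequences $(\aaa_n:n<\om)$
and $(R_n:n<\om)$ can be read off from $I$, so they are in $\nn$.

\begin{lemma}\label{borel}
In $\nn$, every subset of $R_k$ is both $F_{\si\de}$ and $G_{\de\de}$.
\end{lemma}
\proof
Working in $\nn$, for $A\in\aaa_n$ and $u\in I_n$ let
$$H^n_A=\bigcap_{j<\om}\bigcup\{[s]\st |s|>j\mbox{ and }u(A,s)=1\}.$$
This is a $G_\de$ set. It does not depend on $u$, since an element of
$\Ga$ changes only finitely many values of $u(A,\cdot)$. Hence the
function $(n,A)\mapsto H^n_A$ is in $\nn$. By (\ref{code}) we have
$H^n_A\cap R_n=R_n\sm A$.

Let $X\su R_k$. By (\ref{bounded}) there is an $m$ such that
$X\in\aaa_n$ for all $n\geq m$. Since the $R_n$ increase and cover the
reals,
$$2^\om\sm X=\bigcup_{n\geq m}H^n_X\;\;\;\mbox{ and }\;\;\;
X=\bigcap_{n\geq m}H^n_{R_n\sm X}.$$
The first equation shows that $X$ is $F_{\si\de}$ and the second that it
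is $G_{\de\de}$.
\qed

Any set of reals $X\in\nn$ is the union of the sets $X\cap R_k$, so part
(4) of the theorem follows. Part (3) follows from Lemma \ref{borel} and
the next lemma, since a set of reals in $M$ is a subset of $R_0$.

\begin{lemma}
In $\nn$, a set of reals $X$ which is well-orderable or Dedekind finite
is contained in some $R_n$.
\end{lemma}
\proof
If a well-ordering of $X$ is definable from $I$ and a member of $M_n$,
then so is each element of $X$. Hence $X\su R_n$ by Lemma \ref{reflect}.

Now suppose that $\varphi(x,a,I)$ defines $X$, where $a\in M_n$, and that
$X\not\su R_n$. We find a countably infinite subset of $X$. Take
$m\geq n$ and $x\in X\cap(R_{m+1}\sm R_m)$, and let $\tau\in M_m$ be a
$\qposet_m$-name for $x$. By Lemma \ref{reflect} some $q\in g_m$ forces
that $\tau$ is a real not in $R_m$ and that
$\varphi^*(\tau,a,\dot I\res(m+1))$ holds. All members of $I_m$ are
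variants of $u_m$, so the same lemma shows that
$$Y=\{\tau^{\ga u_m}\st\ga\in\Ga\mbox{ and $q$ holds of }\ga u_m\}$$
is a subset of $X$. It is countable in $M_{m+1}$, hence in $\nn$.

Since $q$ forces that $\tau$ is new, for every $j$ there are $j$
extensions of $q$ which force pairwise incompatible initial segments of
$\tau$. Each of them holds of some $\ga u_m$ by Lemma \ref{homog}. So $Y$
is infinite.
\qed

It remains to prove the preservation statements.

\begin{lemma}\label{cover}
Let $X,L\in M$ with $L$ linearly ordered in $M$, and let $f:X\to L$ be in
$\nn$. Then there is $c:X\times\om\to L$ in $M$ such that
$f(x)\in\{c(x,j)\st j<\om\}$ for every $x\in X$.
\end{lemma}
\proof
By (\ref{bounded}), $f$ is in some $M_n$. It suffices to show that if
$f\in M_{n+1}$, then there is such a $c$ in $M_n$. For we can then repeat
the argument with $c$ in place of $f$ until we reach $M$.

Work in $M_n$. Let $\Sigma_k$ be the set of conditions $(a,k',p,F)$ with
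$|a|\leq k$ and $k'\leq k$. For such a condition let $p^+$ be the
extension of $p$ by zeros to $a\times 2^{\leq k}$. Its domain has at most
$b=k2^{k+1}$ elements. If $p_1^+$ and $p_2^+$ agree on their common
domain, then $(a_1\cup a_2,k,p_1^+\cup p_2^+,F_1\cup F_2)$ extends both
conditions.

Given a finite antichain in $\Sigma_k$, consider the functions from the
union of the domains of its $p^+$'s into $2$. Each $p^+$ is contained in
a fraction at least $2^{-b}$ of them, and none of them contains two of
the $p^+$'s. So the antichain has at most $2^b$ elements.

Let $q\in g_n$ force that $\dot f$ maps $X$ into $L$. For each $x$ and
$k$, the set of $y\in L$ such that some $q'\leq q$ in $\Sigma_k$ forces
$\dot f(\check x)=\check y$ is therefore finite. Listing these finite
sets one after another, each in the order of $L$, we obtain $c(x,\cdot)$
uniformly in $x$.
\qed

Let $\ka$ and $\lambda$ be infinite ordinals. If $f:\ka\to\lambda$ is onto
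or cofinal, then so is $c:\ka\times\om\to\lambda$, and
$|\ka\times\om|=|\ka|$ in $M$. This gives part (1). If $D\in M$ is a set
of reals and $f:\om\to D$ is one-one, then the range of $c$ is a
countably infinite subset of $D$ in $M$. This gives part (2) and finishes
the proof of Theorem \ref{thmall}.

\section{Proof of Theorem \ref{thmfive}}

Let $M$ be the basic Cohen model (Jech \cite[Section 5.3]{jech}) and let
$\dot x_i$, for $i<\om$, be the usual names for the elements of $D$.

\begin{lemma}
For every $f:D\to D$ in $\nn$ there is a finite $E\su D$ such that
$f(d)\in E\cup\{d\}$ for all $d\in D$.
\end{lemma}
\proof
By Lemma \ref{cover} it is enough to find, for a given
$c:D\times\om\to D$ in $M$, a finite $E$ with $c(d,j)\in E\cup\{d\}$ for
all $d$ and $j$. Let $\dot c$ be a name for $c$ with finite support
$e\su\om$, and let $E=\{x_i\st i\in e\}$.

Suppose $p$ forces that $\dot c$ is a function and that
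$\dot c(\dot x_i,j)=\dot x_k$, where $k\notin e\cup\{i\}$. Take
$k'\notin e\cup\{i,k\}$ not mentioned in $p$. Exchanging $k$ and $k'$
turns $p$ into a condition which is compatible with $p$ and forces
$\dot c(\dot x_i,j)=\dot x_{k'}$. This is impossible.
\qed

Suppose that in $\nn$ the function $h$ maps $D$ onto $D\cup\{*\}$. Apply
the lemma to the function which agrees with $h$ except that it fixes the
points sent to $*$. We get a finite $E$ with $h(d)\in E\cup\{d,*\}$ for
all $d$. A point $d\notin E$ has no possible preimage but itself, so
$h(d)=d$. Hence $h$ maps $E$ onto a set containing $E\cup\{*\}$, which is
absurd. So $D$ is $\Delta_5$ in $\nn$. It is $F_{\si\de}$ and
$G_{\de\de}$ by Theorem \ref{thmall}(3).
\qed

\section{Proof of Theorem \ref{thmsharp}}

By Miller's theorem on $G_{\de\si}$ sets, a Dedekind finite set in
$F_\si$ or $G_\de$ is finite. If all Dedekind finite members of a class
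are finite, then the same is true of the countable unions from that
class. For a Dedekind finite union is then a countable union of finite
sets, hence countable, hence finite. This proves (1) by induction on the
length of $w$, and (2) follows by taking complements.

For the last clause let $D$ be density-Dedekind. If a nowhere dense
subset of $D$ differs finitely from $D\cap U$ with $U$ open, then $U$
must be empty. So the nowhere dense subsets of $D$ are finite. From a
countably infinite set of reals one can extract, without choice, a
convergent sequence of distinct points, and this is nowhere dense. Hence
$D$ is Dedekind finite.

Let $Q$ be the countable group of eventually zero reals under addition
mod 2, and define
$$\ii=\{X\su 2^\om\st D\cap(X+q)\mbox{ is finite for every }q\in Q\}.$$
Since $D$ is Dedekind finite, $\ii$ is a $\si$-ideal. It is invariant
under $Q$, it contains the nowhere dense sets, and $D\notin\ii$.

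Let $\sss$ be the family of sets $X$ such that $X\bigtriangleup U\in\ii$
for some open $U$. It is closed under complements, because the boundary
of an open set is nowhere dense. As in \cite{longbor}, the open set can
be chosen canonically. Namely, if $X\in\sss$, then
$$U_X=\bigcup\{[s]\st [s]\sm X\in\ii\}$$
satisfies $X\bigtriangleup U_X\in\ii$. So $\sss$ is closed under countable
unions, and it contains every Borel set.

Suppose $D\in\sss$. As $D\notin\ii$, there is an $s$ with
$[s]\sm D\in\ii$. For any real $x$ the set $(x+Q)\cap[s]$ is countably
infinite, so it is not contained in $D$. Therefore
$$2^\om=\bigcup_{q\in Q}\big(([s]\sm D)+q\big)\in\ii,$$
which contradicts $D\notin\ii$.
\qed

\section{Proof of Theorem \ref{thmquasi}}\label{secquasi}

The descriptive part of the theorem is automatic.

\begin{lemma}\label{auto}
(ZF) A quasi-amorphous set $D\su 2^\om$ is $F_{\si\de}$ and $F_{\si\si}$.
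\end{lemma}
\proof
For each $k$ there is exactly one $s\in 2^k$ with $D\cap[s]$ uncountable.
These strings are the initial segments of a real $x$. The sets
$D_k=(D\sm[x\res k])\cup(D\cap\{x\})$ are countable, and
$$D=\bigcup_{k<\om}D_k=
\bigcap_{k<\om}\big(D_k\cup([x\res k]\sm\{x\})\big).$$
\qed

The first equation also shows that every infinite subset of $D$ has a
countably infinite subset. Creed and Truss \cite{creed} include this in
their definition.

The plan is to add a set $D$ of Cohen reals and then, $\om$ times, to add
generic enumerations of all infinite subsets of $D$. We show that there
is a definable ultrafilter on the relevant subsets of $D$. The final
model keeps only the enumerations of sets outside this ultrafilter.

Let $M$ be a countable transitive model of ZFC. We use the notation of
Lemma \ref{reflect} for a new iteration. Stage $n$ will add a set $J_n$.
We write $D=J_0$ and $J_{<n}=\bigcup_{k<n}J_k$.

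\begin{define}
\begin{enumerate}
\item The only block of level $0$ is $(0,\emp,\{0,1\})$. For $n\geq 1$ a
block of level $n$ is a triple $b=(n,S,X)$, where $S\su J_{<n}$ is finite
and $X\in M_n$ is an infinite subset of $D$. We write $X_b$ for the last
entry of $b$, and $B_n$ for the set of blocks of level $n$.
\item $\qposet_n$ is the set of finite partial functions $p$ on
$B_n\times\om$ with $p(b,m)\in X_b^{<\om}$, ordered by coordinatewise
extension.
\item The filter $g_n$ gives functions $z_{b,m}:\om\to X_b$. Put
$J_b=\{z_{b,m}\st m<\om\}$ and $J_n=\bigcup_{b\in B_n}J_b$. Let
$I_n=\inv(g_n)$ be the function $b\mapsto J_b$ on $B_n$.
\end{enumerate}
\end{define}

By density the $z_{b,m}$ are distinct, they are not in $M_n$, and each
maps onto $X_b$. Also, every $t\in X_b^{<\om}$ is an initial segment of
infinitely many members of $J_b$. So each $z\in J=\bigcup_nJ_n$ belongs to
a unique $J_b$, and we write this block as $b_z=(n,S_z,X_z)$. We write
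$z'\approx_\ell z$ iff $b_{z'}=b_z$ and $z'\res\ell=z\res\ell$, and we
apply this to tuples coordinatewise.

Let $\theta$ be a permutation of $B_n\times\om$ which moves finitely many
pairs and preserves the first coordinate. Then
$(z_{\theta(i)}:i\in B_n\times\om)$ is a variant of $g_n$. Given
$p\in\qposet_n$ we can choose $\theta$ so that $p(i)\su z_{\theta(i)}$
for all $i\in\dom(p)$. So the iteration is homogeneous.

\begin{lemma}\label{contone}
Let $a\in M_n$ and let $\bar z$ be a finite tuple of distinct members of
$J_n$. If $M[G]\models\varphi(a,\bar z,I)$, then there is an $\ell$ such
that $M[G]\models\varphi(a,\bar z',I)$ whenever
$\bar z'\approx_\ell\bar z$.
\end{lemma}
\proof
Write $\bar z=(z_{i_1},\ldots,z_{i_m})$ with $i_j\in B_n\times\om$. By
Lemma \ref{reflect} some $p\in g_n$ forces
$\varphi^*(a,\dot z_{i_1},\ldots,\dot z_{i_m},\dot I\res(n+1))$. Take
$\ell$ greater than the lengths of all values of $p$, and so large that
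the $z_{i_j}\res\ell$ are distinct.

Given $\bar z'\approx_\ell\bar z$, choose $\theta$ as above with
$z_{\theta(i_j)}=z'_j$ for each $j$ and $p(i)\su z_{\theta(i)}$ for all
$i\in\dom(p)$. This is possible because the $z'_j$ are distinct and there
are infinitely many candidates for each remaining $\theta(i)$. The
resulting variant contains $p$, so
$M_{n+1}\models\varphi^*(a,\bar z',I\res(n+1))$. Now apply Lemma
\ref{reflect} again.
\qed

From now on we work in $M[G]$, which satisfies ZFC. For finite $E\su J$
let $\od(E)$ be the class of sets definable from $I$, ordinals, and
members of $E$, without the predicate for $M$. The set $J$ has a
definable linear order, by level and then lexicographically. So $\od(E)$
has a canonical enumeration by ordinals, definable uniformly from $I$ and
$E$. The word ``least'' refers to this enumeration.

\begin{define}
\begin{enumerate}
\item By recursion on levels, $z\in J$ is admissible iff
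$X_z\in\od(S_z)$ and every $y\in S_z$ is admissible and satisfies
$S_y\su S_z$.
\item A support is a finite set $E$ of admissible elements such that
$S_z\su E$ for all $z\in E$.
\item For a support $E$ put $\cl(E)=E\cup\bigcup\{X_z\st z\in E\sm D\}$.
\end{enumerate}
\end{define}

Finite subsets of $D$ are supports, and so are finite unions of supports.
If $z$ is admissible, then $S_z\cup\{z\}$ is a support. A support remains
one when an element of its highest level is removed. Note also that
$\cl(E)\su\od(E)$, since $X_z$ is the range of $z$.

\begin{lemma}\label{conttwo}
Let $E$ be a support and let $\bar z$ be a finite tuple of distinct
members of $J_n\sm\cl(E)$. If $\bar z\in Y\in\od(E)$, then there is an
$\ell$ such that $\bar z'\in Y$ whenever $\bar z'\approx_\ell\bar z$.
\end{lemma}
\proof
We use induction on the highest level $k$ met by $E$. If $E$ is empty or
$k\leq n$, apply Lemma \ref{contone} to the tuple consisting of $\bar z$
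and the members of $E\cap J_n$.

Suppose $k>n$. Let $\bar y$ list $E\cap J_k$, and let
$\varphi(a,\bar y,\cdot,I)$ define $Y$, where $a$ consists of ordinals and
members of $E\cap J_{<k}$. Since $(a,\bar z)\in M_k$, Lemma
\ref{contone} gives an $h$ such that $\bar z$ belongs to
$$Y'=\{\bar z'\st\varphi(a,\bar y',\bar z',I)
\mbox{ for all }\bar y'\approx_h\bar y\}\su Y.$$
This definition uses only the blocks of the $y_i$ and their first $h$
values. The blocks are in $\od(E\cap J_{<k})$ because $E$ is a support.
Hence $Y'\in\od(E')$, where
$$E'=(E\cap J_{<k})\cup\{y_i(j)\st y_i\mbox{ is in }\bar y,\ j<h\}.$$
Now $E'$ is a support contained in $J_{<k}$, and $\cl(E')\su\cl(E)$. Apply
the induction hypothesis to $E'$ and $Y'$.
\qed

\begin{define}
Let $E$ be a support. A set $V\in\od(E)$ is $E$-selective iff every
nonempty closed $K\su 2^V$ in $\od(E)$ has a member in $\od(E)$. Here
$2^V$ has the product topology.
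\end{define}

\begin{lemma}\label{glue}
\begin{enumerate}
\item If $W$ is $E$-selective and $h\in\od(E)$ maps $W$ onto $V$, then $V$
is $E$-selective.
\item If $(V_j:j<\om)\in\od(E)$ and each $V_j$ is $E$-selective, then
$\bigcup_jV_j$ is $E$-selective.
\end{enumerate}
\end{lemma}
\proof
For (1), select from the closed set $\{\ka\circ h\st\ka\in K\}$.

For (2), let $K_0=K$. The projection of $K_j$ to $2^{V_j}$ is nonempty
and closed by compactness. Let $\ka_j$ be its least member in $\od(E)$,
and put $K_{j+1}=\{\ka\in K_j\st\ka\res V_j=\ka_j\}$. The intersection of
the $K_j$ consists of a single point, which is in $\od(E)$.
\qed

The next lemma is the main step. The idea is to replace one generic
element at a time by its finite initial segments, make a selection for
these by induction, and then pass to the limit along the element.

\begin{lemma}\label{select}
Let $E$ be a support and $V\in\od(E)$. Suppose that each member of $V$ is
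in $\od(F)$ for some support $F$. Then $V$ is $E$-selective.
\end{lemma}
\proof
Give the empty support rank $0$. Give any other support $F$ rank
$\om\cdot n+|F\cap J_n|$, where $n$ is the highest level it meets. We
prove the following by induction on $\al$, for $1\leq\al\leq\om^2$.

\begin{quote}
$(*_\al)$ For every support $E$ and every $V\in\od(E)$, if each member of
$V$ is in $\od(E\cup F)$ for some support $F$ of rank less than $\al$,
then $V$ is $E$-selective.
\end{quote}

For $\al=1$ the set $V$ has a well-ordering in $\od(E)$, and we take the
lexicographically first point of $K$. Limit stages follow from Lemma
\ref{glue}(2). So assume $(*_\al)$ and let $E$ and $V$ be as in
$(*_{\al+1})$. No support has limit rank, so we may assume
$\al=\om\cdot n+k$ with $k\geq 1$.

Let $W$ be the set of pairs $(\xi,F)$ such that $F$ is a support of rank
at most $\al$ and the $\xi$-th member of $\od(E\cup F)$ is in $V$. By
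Lemma \ref{glue}(1) it suffices to show that $W$ is $E$-selective.

Let $W_*$ consist of those pairs for which $F$ has rank less than $\al$
or $F\cap J_n$ meets $\cl(E)$. An element of $\cl(E)$ is not needed as a
parameter, so $W_*$ is $E$-selective by $(*_\al)$.

Regard $J_n$ as a subspace of $2^\om$ or $(2^\om)^\om$, and let $O$ range
over the standard countable base. Let $W_O$ consist of the pairs in
$W\sm W_*$ for which $F\cap J_n$ has exactly one element in $O$. The sets
$W_O$ cover $W\sm W_*$. By Lemma \ref{glue}(2) it suffices to show that
each of them is $E$-selective.

Fix $O$. We rewrite $(\xi,F)\in W_O$ as $(r,z)$, where $z$ is the element
of $F\cap J_n$ in $O$, $F_r=F\sm\{z\}$, and $r=(\xi,F_r)$. For
$(r,z)\in W_O$ we have:
\begin{enumerate}
\item[(a)] $F_r$ is a support of rank less than $\al$, and
$r,b_z\in\od(F_r)$;
\item[(b)] $z\in(J_n\cap O)\sm\cl(E)$, while $F_r\su J_{<n+1}$ and
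$F_r\cap J_n\cap O=\emp$.
\end{enumerate}
Let $K\su 2^{W_O}$ be nonempty, closed, and in $\od(E)$.

First we make a selection for initial segments. Put
$$U=\{(r,b_z,z\res\ell)\st(r,z)\in W_O,\ \ell<\om\}.$$
If $n=0$, then $z\res\ell\in 2^{<\om}$. If $n\geq 1$, then $z\res\ell$ is
a finite sequence from $D$, and adding its terms to $F_r$ leaves the rank
below $\al$. So by (a) and $(*_\al)$ the set $U$ is $E$-selective.

A realization is a function $\rho$ which assigns to each $b\in B_n$ and
$t\in X_b^{<\om}$ an element $\rho(b,t)\in J_b$ extending $t$. Let $C$ be
the set of all $c\in 2^U$ such that for some realization $\rho$ and some
$\ka'\in K$
\begin{equation}\label{real}
c(r,b,t)=\ka'(r,\rho(b,t))\;\mbox{ whenever }(r,\rho(b,t))\in W_O.
\end{equation}
Then $C$ is nonempty and in $\od(E)$. So we can fix $c\in\od(E)$ in the
closure of $C$.

Next we pass to the limit. For each $z$ which occurs in $W_O$, let
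$$V_z=\{r\st(r,z)\in W_O\}\;\;\mbox{ and }\;\;E_z=E\cup S_z\cup\{z\}.$$
By (a) and $(*_\al)$, applied to the support $E_z$, the set $V_z$ is
$E_z$-selective. The cluster points of the sequence
$(c(\cdot,b_z,z\res\ell):\ell<\om)$ form a nonempty closed subset of
$2^{V_z}$ which is in $\od(E_z)$. Let $c_z$ be its least member in
$\od(E_z)$, and define
$$\ka(r,z)=c_z(r).$$
This definition is uniform in $z$, so $\ka\in\od(E)$.

\bigskip
\noindent{\bf Claim}. $\ka\in K$.
\bigskip

If not, then since $K$ is closed there are $(r_j,z_j)\in W_O$, for $j<m$,
such that no member of $K$ takes all the values
$\varepsilon_j=\ka(r_j,z_j)$ at these points. Let $\bar y$ list the $z_j$
without repetition. For another tuple $\bar y'$ of the same length, write
$z'_j$ for the entry which takes the place of $z_j$. Let $Y$ be the set
of all $\bar y'$ such that
\begin{itemize}
\item $(r_j,z'_j)\in W_O$ for all $j<m$, and
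\item no $\ka'\in K$ has $\ka'(r_j,z'_j)=\varepsilon_j$ for all $j<m$.
\end{itemize}
Then $\bar y\in Y\in\od(E^*)$, where $E^*=E\cup\bigcup_{j<m}F_{r_j}$.

By (b), no $z_j$ is in $\cl(E)$ or in any $F_{r_i}$. The remaining
elements of $\cl(E^*)$ are points of $D$, and there are none if $n=0$.
So no $z_j$ is in $\cl(E^*)$. Lemma \ref{conttwo} gives an $\ell$ such
that $\bar y'\in Y$ whenever $\bar y'\approx_\ell\bar y$.

For each $y$ in $\bar y$, the function $c_y$ is a cluster point. So there
is $\ell_y\geq\ell$ such that
$$c(r_j,b_y,y\res\ell_y)=\varepsilon_j\;\mbox{ for all $j$ with }z_j=y.$$
Some member of $C$ agrees with $c$ at these finitely many points. Let
$\rho$ and $\ka'$ witness (\ref{real}) for it, and put
$y'=\rho(b_y,y\res\ell_y)$. Then $\bar y'\approx_\ell\bar y$, so
$\bar y'\in Y$. In particular $(r_j,z'_j)\in W_O$, and (\ref{real}) gives
$\ka'(r_j,z'_j)=\varepsilon_j$ for all $j<m$. This contradicts
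$\bar y'\in Y$. The Claim and the lemma are proved.
\qed

Let $\bb$ be the family of all $X\su D$ which are in $\od(E)$ for some
support $E$. It is a Boolean algebra in $\od(\emp)$ and it contains the
finite subsets of $D$. The ultrafilters on $\bb$ with no finite member
form a nonempty closed subset of $2^\bb$. By Lemma \ref{select} we may
fix one of them, $\uu$, in $\od(\emp)$.

\begin{define}
Let $Z$ be the set of admissible $z$ such that $X_y\notin\uu$ for every
$y\in(S_z\cup\{z\})\sm D$. Let $\nn^*$ be the class of sets which are
hereditarily in
$$\bigcup\{\od(E)\st E\su Z\mbox{ is finite}\}.$$
\end{define}

Since $Z\in\od(\emp)$, the class $\nn^*$ is a transitive model of ZF. We
have $D\su Z\su\nn^*$ and $D\in\nn^*$. If $z\in Z$, then $S_z\su Z$. So
every member of $\nn^*$ is in $\od(E)$ for some support $E\su Z$.

\begin{lemma}
In $\nn^*$ the Boolean prime ideal theorem holds and $D$ is
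quasi-amorphous.
\end{lemma}
\proof
Let $B\in\nn^*$ be a nontrivial Boolean algebra, and take a support
$E\su Z$ with $B\in\od(E)$. The ultrafilters on $B$ form a nonempty closed
subset of $2^B$, so by Lemma \ref{select} one of them is in $\od(E)$. It
is a subset of $\nn^*$, and hence it belongs to $\nn^*$.

Next let $X\in\nn^*$ be a subset of $D$. Then $X\in\bb$, and after passing
to the complement if necessary we have $X\notin\uu$. We show that $X$ is
countable in $\nn^*$, and we may assume that it is infinite. Take a
support $E\su Z$ with $X\in\od(E)$, and take $n\geq 1$ with $E\su J_{<n}$.
By Lemma \ref{reflect} we have $X\in M_n$, so $b=(n,E,X)$ is a block. Any
$z\in J_b$ is admissible and lies in $Z$. Thus $z\in\nn^*$, and $z$ maps
$\om$ onto $X$.

Finally, suppose that $\nn^*$ contains a map from $\om$ onto $D$. Then
$D\su\od(E)$ for some support $E\su Z$. The set $D\cap\cl(E)$ is the union
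of a finite set and finitely many sets outside $\uu$. So it is not in
$\uu$, and there is a point $d\in D\sm\cl(E)$. Lemma \ref{conttwo},
applied to $Y=\{d\}$, says that $d$ is isolated in $D$. But $D$ is dense
in $2^\om$. Hence $D$ is uncountable in $\nn^*$.
\qed

Together with Lemma \ref{auto}, this proves Theorem \ref{thmquasi}.

\addcontentsline{toc}{section}{References}

\begin{thebibliography}{99}

\bibitem{baum} Baumgartner, James E.; Iterated forcing. Surveys in set
theory, 1--59, London Math. Soc. Lecture Note Ser. 87, Cambridge Univ.
Press, 1983.

\bibitem{bil} Bilinsky, Eilon; On uncountable strongly concentrated sets
of reals. Proc. Amer. Math. Soc. 149 (2021), 1267--1279.

\bibitem{creed} Creed, P.; Truss, J. K.; On quasi-amorphous sets. Arch.
Math. Logic 40 (2001), 581--596.

\bibitem{grig} Grigorieff, Serge; Intermediate submodels and generic
extensions in set theory. Ann. of Math. (2) 101 (1975), 447--490.

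\bibitem{hl} Halpern, J. D.; L\'evy, A.; The Boolean prime ideal theorem
does not imply the axiom of choice. Axiomatic set theory, 83--134, Proc.
Sympos. Pure Math. XIII, Part I, Amer. Math. Soc., 1971.

\bibitem{hs} Holy, Peter; Schilhan, Jonathan; The ordering principle and
dependent choice. arXiv:2504.02744.

\bibitem{jech} Jech, Thomas J.; {\bf The axiom of choice.} North-Holland,
1973.

\bibitem{jechset} Jech, Thomas; {\bf Set theory.} Third millennium
edition, Springer, 2003.

\bibitem{kar} Karagila, Asaf; Iterating symmetric extensions. J. Symbolic
Logic 84 (2019), 123--159.

\bibitem{ms} Martin, D. A.; Solovay, R. M.; Internal Cohen extensions.
Ann. Math. Logic 2 (1970), 143--178.

\bibitem{longbor} Miller, Arnold W.; Long Borel hierarchies. Math. Logic
Quarterly 54 (2008). arXiv:0704.3998.

\bibitem{ded} Miller, Arnold W.; A Dedekind finite Borel set. Arch. Math.
Logic 50 (2011), 1--17. arXiv:0806.1957.

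\bibitem{pincus} Pincus, David; Adding dependent choice. Ann. Math. Logic
11 (1977), 105--145.

\bibitem{pincusbpi} Pincus, David; Adding dependent choice to the prime
ideal theorem. Logic Colloquium 76, 547--565, North-Holland, 1977.

\bibitem{ransom} Ransom, Brian; On BPI in symmetric extensions, part 1.
Preprint, 2025.

\bibitem{trussded} Truss, J. K.; Classes of Dedekind finite cardinals.
Fund. Math. 84 (1974), 187--208.

\bibitem{trussperf} Truss, J. K.; Models of set theory containing many
perfect sets. Ann. Math. Logic 7 (1974), 197--219.

\end{thebibliography}
\end{document}
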